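\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of continuity in dynamical spectra]
{A short proof of the continuity of fractal dimensions in generic Markov and Lagrange dynamical spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a horseshoe of a generic conservative surface diffeomorphism and a generic smooth function on the surface. Lima, Moreira and Villamil proved that the parts below $t$ of the associated Lagrange and Markov spectra have the same Hausdorff dimension, and that this dimension is continuous in $t$. We give a short proof that relies only on textbook results. Their combinatorial analysis is replaced by one observation: for an ergodic measure of positive entropy, typical orbits approach the maximum of the function on the support only subexponentially fast.
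\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}

The quality of the rational approximations to an irrational number $x$ is measured by $\limsup_{q\to\infty}(q\operatorname{dist}(qx,\Z))^{-1}$. The finite values of this quantity form the \emph{Lagrange spectrum} $L$. The \emph{Markov spectrum} $M\supset L$ is built in a parallel way from the minima of indefinite binary quadratic forms. Both sets are discrete below $3$, by Markov's theorem, and contain a half-line, by Hall's; see \cite{CF}. Moreira \cite{Mo1} showed that $L\cap(-\infty,t)$ and $M\cap(-\infty,t)$ always have the same Hausdorff dimension, and that it is a continuous function of $t$.

Continued fractions turn this into a statement about dynamics. Evaluate the function $[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$ along an orbit of the shift on $\mathbb N^{\Z}$. The finite upper limits so obtained are the points of $L$, and the finite suprema are the points of $M$. The same recipe makes sense for any function on a horseshoe.

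\subsection{Dynamical spectra}

Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $S$. Let $\Lambda$ be a transitive horseshoe of $\varphi$, that is, a Cantor set which is hyperbolic of saddle type, locally maximal and transitive. For $f\in C^1(S,\R)$ and $x\in\Lambda$ put
$$\ell(x)=\limsup_{n\to+\infty}f(\varphi^nx),\qquad m(x)=\sup_{n\in\Z}f(\varphi^nx).$$
The dynamical Lagrange and Markov spectra are $L_{\varphi,f}=\ell(\Lambda)$ and $M_{\varphi,f}=m(\Lambda)$. With $HD$ denoting Hausdorff dimension, set
$$L(t)=HD(L_{\varphi,f}\cap(-\infty,t)),\qquad M(t)=HD(M_{\varphi,f}\cap(-\infty,t)).$$
These functions are studied through the compact invariant sets
$$\Lambda_t=\{x\in\Lambda:m(x)\le t\}.$$
The values $\ell(x)$ and $m(x)$ are the maxima of $f$ on the $\omega$-limit set and on the orbit closure of $x$. Looking at points where these maxima are attained, we get
\begin{equation}\label{incl}
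L_{\varphi,f}\cap(-\infty,t)\subset M_{\varphi,f}\cap(-\infty,t)\subset f(\Lambda_t).
\end{equation}

We use the standard description of $\Lambda$, as in \cite{PT,CMM,LMV}. Fix a Markov partition into small disjoint rectangles $R_a$, $a\in\mathcal A$. The stable and unstable foliations give $C^1$ coordinates $R_a\simeq I^u_a\times I^s_a$. In these coordinates $\varphi$ is locally a product of two $C^{1+\varepsilon}$ interval maps, the first expanding and the second contracting. Let $K^u_t$ and $K^s_t$ be the projections of $\Lambda_t$ to $\bigsqcup_a I^u_a$ and $\bigsqcup_a I^s_a$, and put
$$d_u(t)=HD(K^u_t),\qquad d_s(t)=HD(K^s_t).$$

Cerqueira, Matheus and Moreira \cite{CMM} carried Moreira's theorem over to generic conservative horseshoes with $HD(\Lambda)<1$. In that case a generic $f$ is locally monotone in both the stable and the unstable direction at every point of $\Lambda$. For larger horseshoes one can only count on one of the two directions. Lima, Moreira and Villamil \cite{LMV} overcame this difficulty and removed the restriction on the dimension.

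\section{Statement of the results}

We give new proofs of the two theorems of \cite{LMV}.

\begin{theorem}\label{T1}
Let $\Lambda$ be a transitive horseshoe of $\varphi\in\Diff^2(S)$ and let $r\ge2$. The set
$$\mathcal R_{\varphi,\Lambda}=\{f\in C^r(S,\R):f\text{ has no critical point in }\Lambda\}$$
is open and dense in $C^r(S,\R)$, and $d_u$ and $d_s$ are continuous for each $f$ in it.
\end{theorem}

Denote by $\Diff^2_\omega(S)$ the space of $C^2$ diffeomorphisms that preserve an area form $\omega$.

\begin{theorem}\label{T2}
Let $\Lambda_0$ be a transitive horseshoe of $\varphi_0\in\Diff^2_\omega(S)$. Let $\mathcal U\subset\Diff^2_\omega(S)$ be a small neighbourhood of $\varphi_0$ on which $\Lambda_0$ has a continuation $\Lambda=\Lambda(\varphi)$. There is a residual set $\tilde{\mathcal U}\subset\mathcal U$ with the following property. For each $\varphi\in\tilde{\mathcal U}$ and $r\ge2$ there is a residual set $\tilde{\mathcal R}_{\varphi,\Lambda}\subset C^r(S,\R)$ such that, for $f\in\tilde{\mathcal R}_{\varphi,\Lambda}$, the functions $d_u$ and $d_s$ are continuous and equal, and for all $t\in\R$
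$$HD(\Lambda_t)=d_u(t)+d_s(t)=2d_u(t),\qquad L(t)=M(t)=\min\{1,HD(\Lambda_t)\}.$$
\end{theorem}

As in \cite{Mo1,CMM,LMV}, the main task is to find complete subshifts in $\{f<t\}$ with almost the dimension of $\Lambda_t$. In \cite{LMV} this is done with critical windows and four counting lemmas. Here it follows from Lemma~\ref{slow}, which shows that typical orbits leave enough room below $t$ for their pieces to be concatenated freely. The same construction supplies the excursion needed to produce Lagrange values.

Several ideas are borrowed. Comparing a point with neighbours on both sides is the idea behind the ``good positions'' of \cite{Mo1,CMM}. Slow approach to the boundary of a hole appears as a condition on measures in the theory of open systems \cite{DWY,DW}; our point is that here it follows from positive entropy. Building horseshoes from returns to a good set is Katok's method \cite{Ka}. Producing Lagrange values from one dominant excursion comes from \cite{Mo1,MR}.

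Theorem~\ref{T2} also needs a formula for the dimension of smooth images of products of Cantor sets. In \cite{LMV} it is quoted from \cite{Mo2}, where it rests on the scale recurrence lemma of Moreira and Yoccoz. The appendix gives a direct proof of the case we need, so no result of these papers is assumed.

\section{Preliminary results}

We identify $x\in\Lambda$ with its itinerary $(x_n)_{n\in\Z}$, so that $\varphi$ becomes the shift on a subshift of finite type. All words are admissible. For $w=w_0\dots w_{n-1}$, let $[w]=\{x\in\Lambda:x_0\dots x_{n-1}=w\}$. The strip $\bigcap_{i<n}\varphi^{-i}R_{w_i}$ has the form $I^u(w)\times I^s_{w_0}$, and its image under $\varphi^{n-1}$ has the form $I^u_{w_{n-1}}\times I^s(w)$.

We write $\asymp$ for equality up to uniformly bounded factors. Bounded distortion \cite[Chapter 4]{PT} gives, for $x\in[w]$,
\begin{equation}\label{dist}
|I^u(w)|\asymp\|D\varphi^n|E^u_x\|^{-1},\qquad |I^s(w)|\asymp\|D\varphi^n|E^s_x\|.
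\end{equation}
Thus these lengths decay exponentially in $n$, and for some $C_1\ge1$
\begin{equation}\label{mult}
C_1^{-1}|I^u(v)|\,|I^u(w)|\le|I^u(vw)|\le C_1|I^u(v)|\,|I^u(w)|.
\end{equation}
If $\varphi$ preserves area, then $\|D\varphi^n|E^u_x\|\,\|D\varphi^n|E^s_x\|\asymp1$, and so
\begin{equation}\label{cons}
|I^u(w)|\asymp|I^s(w)|.
\end{equation}
Since $f$ is Lipschitz, there are $C_0>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{hold}
|f(x)-f(y)|\le C_0\lambda^k\quad\text{if }x_i=y_i\text{ for all }|i|\le k.
\end{equation}

For a set $\W$ of words, define
$$e_u(\W)=\inf\Big\{\alpha>0:\sum_{w\in\W}|I^u(w)|^\alpha<\infty\Big\},$$
and define $e_s(\W)$ in the same way using $I^s$. Let $\mathcal L_t$ be the set of words that occur in $\Lambda_t$. Put $D_u(t)=e_u(\mathcal L_t)$ and $D_s(t)=e_s(\mathcal L_t)$.

A \emph{complete alphabet} is a finite set $\B$ of words that all begin with the same letter $a$ and can all be followed by $a$. Let $\B^*$ be the set of finite concatenations of words of $\B$. Let $\Lambda(\B)$ be the compact invariant set of bi-infinite concatenations, with the origin in any position. Each $w\in\B^*$ determines $C^{1+\varepsilon}$ contractions $U_w$ of $I^u_a$ and $V_w$ of $I^s_a$ by
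$$\varphi^{|w|}(U_w(\xi),\eta)=(\xi,V_w(\eta)).$$

Suppose that the words of $\B$ have equal length. Then the maps $U_\beta$, $\beta\in\B$, have disjoint images, and so do the $V_\beta$. Call the attractors of these two families $K^u(\B)$ and $K^s(\B)$. Their product consists of the sequences $\dots\beta_{-1};\beta_0\beta_1\dots$ with $\beta_i\in\B$, where position $0$ follows the semicolon. Bowen's formula \cite[Chapter 5]{F} reads
\begin{equation}\label{bowen}
HD(K^u(\B))=e_u(\B^*),\qquad HD(K^s(\B))=e_s(\B^*).
\end{equation}

The next lemma is standard. Part (b) is the upper semicontinuity argument of \cite{CMM}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The upper box dimension of $K^u_t$ is at most $D_u(t)$.
\item[(b)] The function $D_u$ is nondecreasing and right continuous.
\item[(c)] If $0<\alpha<D_u(t)$, there is an ergodic probability measure $\mu$ on $\Lambda_t$, with entropy $h(\mu)>0$, such that for $\mu$-almost every $x$
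$$\mu[x_0\dots x_{n-1}]\le|I^u(x_0\dots x_{n-1})|^\alpha\quad\text{for all large }n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_n(t,\alpha)$ be the sum of $|I^u(w)|^\alpha$ over the words of length $n$ in $\mathcal L_t$.

(a) Let $\alpha>D_u(t)$ and let $\rho$ be small. For each $x\in\Lambda_t$ take the shortest word $w=x_0\dots x_{n-1}$ with $|I^u(w)|\le\rho$. These intervals cover $K^u_t$ and have length $\asymp\rho$. Since $\sum_nZ_n(t,\alpha)<\infty$, there are $O(\rho^{-\alpha})$ of them.

(b) Monotonicity is clear. Given $\alpha>D_u(t)$, choose $n$ with $C_1^\alpha Z_n(t,\alpha)<1$. By compactness, $\mathcal L_{t'}$ and $\mathcal L_t$ have the same words of length $n$ when $t'>t$ is close to $t$. Then \eqref{mult} gives $Z_{k+n}(t',\alpha)\le C_1^\alpha Z_n(t,\alpha)Z_k(t',\alpha)$ for all $k\ge1$. Hence $\sum_kZ_k(t',\alpha)<\infty$ and $D_u(t')\le\alpha$.

(c) Let $\psi=\log\|D\varphi|E^u\|$. By \eqref{dist}, the pressure of $-\alpha\psi$ on $\Lambda_t$ is $\lim\frac1n\log Z_n(t,\alpha)$. It is positive, because the series diverges for some exponent larger than $\alpha$ and the lengths decay exponentially. By the variational principle \cite[Chapter 9]{W}, this pressure is the supremum of $h(\mu)-\alpha\int\psi\,d\mu$ over ergodic measures on $\Lambda_t$. So some ergodic $\mu$ has $h(\mu)>\alpha\int\psi\,d\mu>0$. The Shannon--McMillan--Breiman and Birkhoff theorems give, almost everywhere,
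$$-\tfrac1n\log\mu[x_0\dots x_{n-1}]\to h(\mu),\qquad-\tfrac1n\log|I^u(x_0\dots x_{n-1})|\to\textstyle\int\psi\,d\mu,$$
and the claim follows.
\end{proof}

\begin{lemma}\label{morse}
The set $\mathcal R_{\varphi,\Lambda}$ is open and dense in $C^r(S,\R)$.
\end{lemma}

\begin{proof}
It is open because $\Lambda$ is compact. Smooth Morse functions are dense and have finitely many critical points. As $\Lambda$ is nowhere dense, composition with a diffeomorphism close to the identity moves these points off $\Lambda$.
\end{proof}

\section{Slow approach and return words}

Both theorems rest on the following proposition, in which $\varphi$ need not be conservative.

\begin{proposition}\label{P1}
Let $f\in\mathcal R_{\varphi,\Lambda}$ and $0<\alpha<D_u(t)$. There are complete alphabets $\B\subset\B'$, the words of $\B$ having equal length, such that
$$HD(K^u(\B))\ge\alpha\qquad\text{and}\qquad\max_{\Lambda(\B)}f<\max_{\Lambda(\B')}f<t.$$
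\end{proposition}

The hypothesis on $f$ enters its proof only through the next lemma.

\begin{lemma}\label{slow}
Let $f\in\mathcal R_{\varphi,\Lambda}$. Let $\mu$ be an ergodic probability measure on $\Lambda$ with $h(\mu)>0$, and put $t_0=\max_{\supp\mu}f$. For $\mu$-almost every $x$ there is $c(x)>0$ such that
$$f(\varphi^nx)\le t_0-c(x)\lambda^{|n|}\quad\text{for all }n\in\Z.$$
\end{lemma}

\begin{proof}
Use a metric adapted to $\Lambda$. Let $W^u(x)$ and $W^s(x)$ be the unstable and stable arcs of length $2\delta$ centred at $x\in\Lambda$. For small $\delta$ we have $\varphi^{-1}W^u(\varphi x)\subset W^u(x)$ and $\varphi W^s(x)\subset W^s(\varphi x)$. Since $f$ has no critical point in $\Lambda$, we can also choose $\delta$ and $c>0$ so that, for every $x\in\Lambda$, the arc length derivative of $f$ has modulus at least $c$ all along one of the two arcs.

Let $X=\supp\mu$. For $x\in X$, let $\rho^u(x)\in[0,\delta]$ be the largest number such that each of the two halves of $W^u(x)$ contains a point of $X$ at arc distance at least $\rho^u(x)$ from $x$. Define $\rho^s(x)$ in the same way. These functions are upper semicontinuous, hence measurable. Start at $x$ and move along the arc just chosen, in the direction in which $f$ increases. Since $f\le t_0$ on $X$, we find
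\begin{equation}\label{room}
t_0-f(x)\ge c\min\{\rho^u(x),\rho^s(x)\}.
\end{equation}
It therefore suffices to show that, almost everywhere, $\rho^u>0$ and $\frac1n\log\rho^u(\varphi^nx)\to0$ as $n\to\pm\infty$. The same statement for $\rho^s$ follows on replacing $\varphi$ by $\varphi^{-1}$.

Let $A=\max\|D\varphi\|$. Pulling back the two points that define $\rho^u(\varphi x)$ gives
\begin{equation}\label{pull}
\rho^u(\varphi x)\le A\rho^u(x).
\end{equation}
In particular the set $Y=\{\rho^u=0\}$ is forward invariant, so it has measure $0$ or $1$. Take $N$ so large that points sharing the letters $(x_i)_{i\le N}$ lie on each other's unstable arcs. Among three such points of $X$, the middle one is not in $Y$. So if $\mu(Y)=1$, these letters determine $x$ up to two possibilities, and the conditional entropy satisfies
$$n\,h(\mu)=H_\mu\big(x_{N+1},\dots,x_{N+n}\mid(x_i)_{i\le N}\big)\le\log2\quad\text{for all }n\ge1.$$
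This contradicts $h(\mu)>0$. Hence $g=\log\rho^u$ is finite almost everywhere.

By \eqref{pull}, the function $g\circ\varphi-g$ is bounded above. Birkhoff's theorem, applied to it forwards and backwards, shows that $g(\varphi^nx)/n$ has limits in $[-\infty,\infty)$ as $n\to+\infty$ and as $n\to-\infty$, for almost every $x$. Both limits are $0$, because by Poincar\'e recurrence the orbit returns infinitely often, in both directions, to a set on which $g$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Fix $\alpha'$ with $\alpha<\alpha'<D_u(t)$. Let $\mu$ be given by Lemma~\ref{basic}(c) for $\alpha'$, and put $t_0=\max_{\supp\mu}f\le t$. By that lemma and Lemma~\ref{slow}, for large $N$ there is a set $\Gamma$ of positive measure whose points satisfy
\begin{align}
f(\varphi^nx)&\le t_0-2C_0\lambda^{N+|n|}&&(n\in\Z),\label{G1}\\
\mu[x_0\dots x_{n-1}]&\le|I^u(x_0\dots x_{n-1})|^{\alpha'}&&(n>N).\label{G2}
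\end{align}
Shrinking $\Gamma$, we may assume that all its points have the same central word $a_{-N}\dots a_N$. For $n>N$, define the set of \emph{return words} of length $n$ by
$$\W_n=\{x_0\dots x_{n-1}:x\in\Gamma\cap\varphi^{-n}\Gamma\}.$$
Every return word begins with $a_0\dots a_N$ and ends with $a_{-N}\dots a_{-1}$. So any finite set of return words is a complete alphabet.

\emph{Concatenations of return words stay below $t_0$.} Let $y$ be a bi-infinite concatenation, and shift it so that a given block is $y_0\dots y_{n-1}$. This block comes from some $x\in\Gamma\cap\varphi^{-n}\Gamma$. Because of the way the adjacent blocks end and begin, $y_i=x_i$ for $-N\le i\le n+N$. Let $0\le j<n$ and $k=\min\{j,n-j\}$. Applying \eqref{G1} to $x$ or to $\varphi^nx$ gives $f(\varphi^jx)\le t_0-2C_0\lambda^{N+k}$. By \eqref{hold},
$$f(\varphi^jy)\le f(\varphi^jx)+C_0\lambda^{N+k}<t_0.$$

\emph{Choice of $\B$.} By ergodicity, $\mu(\Gamma\cap\varphi^{-n}\Gamma)\ge\mu(\Gamma)^2/2$ for infinitely many $n$. The cylinders $[w]$, $w\in\W_n$, cover this set, so for these $n$ \eqref{G2} gives
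$$\sum_{w\in\W_n}|I^u(w)|^{\alpha'}\ge\mu(\Gamma)^2/2.$$
Since $\alpha<\alpha'$ and the lengths tend to $0$, there is an $n$ with $\sum_{w\in\W_n}|I^u(w)|^\alpha\ge C_1^\alpha$. Take $\B=\W_n$. By \eqref{mult}, for each $k$ the concatenations of $k$ words contribute at least $1$ to $\sum_{w\in\B^*}|I^u(w)|^\alpha$. This series therefore diverges, and $HD(K^u(\B))\ge\alpha$ by \eqref{bowen}.

\emph{Choice of $\B'$.} We know that $t_1=\max_{\Lambda(\B)}f<t_0$. Let $v$ be a long central word of a point of $\supp\mu$ at which $f=t_0$. Then $\mu[v]>0$, and $m>t_1$ on every sequence containing $v$. Almost every orbit starting in $\Gamma$ visits $[v]$ and then returns to $\Gamma$ at arbitrarily late times. So some return word $\gamma$ contains $v$. With $\B'=\B\cup\{\gamma\}$ we get $t_1<\max_{\Lambda(\B')}f<t_0\le t$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem~\ref{T1}]
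Openness and density are Lemma~\ref{morse}. If $0<\alpha<D_u(t)$, Proposition~\ref{P1} gives $t'<t$ with $K^u(\B)\subset K^u_{t'}$, so $d_u(t')\ge\alpha$. Together with Lemma~\ref{basic}(a), this yields
$$D_u(t)\le\sup_{t'<t}d_u(t')\le d_u(t)\le D_u(t).$$
Thus $d_u=D_u$, and this nondecreasing function is left continuous. It is right continuous by Lemma~\ref{basic}(b). Replacing $\varphi$ by $\varphi^{-1}$ shows that $d_s=D_s$ is continuous.
\end{proof}

\begin{remark}
The proof also shows that $d_u(t)$ and $d_s(t)$ are the box dimensions of $K^u_t$ and $K^s_t$.
\end{remark}

We now define the residual sets of Theorem~\ref{T2}. Let $\chi(p)$ be the positive Lyapunov exponent of a periodic point $p$. Let $\tilde{\mathcal U}$ be the set of $\varphi\in\mathcal U$ such that $\chi(p)/\chi(q)\notin\mathbb Q$ whenever $p,q\in\Lambda$ lie on distinct periodic orbits.

To see that $\tilde{\mathcal U}$ is residual, fix the continuations of two such orbits and a rational number. The condition that the ratio differ from this number is open. For density, take area-preserving coordinates $(\xi,\eta)$ centred at $p$, with axes tangent to $E^u_p$ and $E^s_p$. Take a smooth Hamiltonian that equals $\xi\eta$ near $p$ and vanishes near the other points of the two orbits. Composing $\varphi$ with its flow for a short time keeps both orbits, changes $\chi(p)$, and does not change $\chi(q)$. There are only countably many such conditions.

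Call $x\in\Lambda$ \emph{eventually periodic} if its itinerary is eventually periodic in both directions. Let $\tilde{\mathcal R}_{\varphi,\Lambda}$ be the set of $f\in\mathcal R_{\varphi,\Lambda}$ such that, at every eventually periodic point $x$, the differential $Df_x$ vanishes on neither $E^u_x$ nor $E^s_x$. Each of these countably many points imposes an open and dense condition, so this set is residual.

Next we state the dimension formula. A \emph{regular system} on a compact interval is a finite family of at least two $C^{1+\varepsilon}$ maps of the interval into itself, with disjoint images and with derivatives of modulus in $(0,1)$. Compositions of these maps are called \emph{branches}. The \emph{multiplier} of a branch is its derivative at its fixed point.

\begin{proposition}\label{P2}
Let $K\subset I$ and $K'\subset J$ be the attractors of two regular systems. Suppose that a branch $U_*$ of the first and a branch $V_*$ of the second have multipliers $\lambda_1,\lambda_2$ with $\log|\lambda_1|/\log|\lambda_2|\notin\mathbb Q$. If $F\in C^1(I\times J,\R)$ and neither partial derivative of $F$ has a zero, then
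$$HD(F(K\times K'))\ge\min\{1,HD(K)+HD(K')\}.$$
\end{proposition}

Formulas of this kind are due to Moreira \cite{Mo2}, Peres and Shmerkin \cite{PS}, and Hochman and Shmerkin \cite{HS}. The version above is proved in the appendix. We use it to bound the Lagrange spectrum from below.

\begin{proposition}\label{P3}
Let $\varphi\in\tilde{\mathcal U}$ and $f\in\tilde{\mathcal R}_{\varphi,\Lambda}$, and let $\B\subset\B'$ be as in Proposition~\ref{P1}. Then
$$L(t)\ge\min\{1,HD(K^u(\B))+HD(K^s(\B))\}.$$
\end{proposition}

\begin{proof}
Fix $t_2$ with $\max_{\Lambda(\B)}f<t_2<\max_{\Lambda(\B')}f$. By continuity of $f$, there is $w\in(\B')^*$ such that $m>t_2$ on every sequence containing $w$. Consider
$$P=\{\dots\beta_{-2}\beta_{-1};w\beta_0\beta_1\dots:\beta_i\in\B\}=U_w(K^u(\B))\times K^s(\B).$$
Since $P\subset\Lambda(\B')$, we have $t_2<m<t$ on $P$.

First we check that $m(P)\subset L_{\varphi,f}$. Given $x=\dots\beta_{-1};w\beta_0\dots\in P$, let $y\in\Lambda$ have forward itinerary $w_1w_2w_3\dots$, where $w_k=\beta_{-k}\dots\beta_{-1}w\beta_0\dots\beta_k$. Consider a limit of points $\varphi^{n_i}y$ with $n_i\to\infty$. If infinitely many $n_i$ lie within a bounded distance of the displayed copies of $w$, the limit is on the orbit of $x$. Otherwise it is in $\Lambda(\B)$, where $f<t_2$. The whole orbit of $x$ arises in this way, so $\ell(y)=m(x)$.

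As $|j|\to\infty$, the sets $\varphi^j(P)$ approach $\Lambda(\B)$ uniformly. Hence there is $j_0$ such that $m=\max_{|j|\le j_0}f\circ\varphi^j$ on $P$. Finitely many closed sets $\{x\in P:m(x)=f(\varphi^jx)\}$ therefore cover $P$, and one of them contains a nonempty relatively open set $O\subset P$. Fix the corresponding $j$.

The set $O$ contains an eventually periodic point, and there both partial derivatives of $f\circ\varphi^j$ are nonzero. Zooming in on this point, we find $v,v'\in\B^*$ such that $U_{wv}(K^u(\B))\times V_{v'}(K^s(\B))\subset O$ and
$$F(\xi,\eta)=f\circ\varphi^j(U_{wv}(\xi),V_{v'}(\eta))$$
has nonvanishing partial derivatives on all of $I^u_a\times I^s_a$. Then
$$F(K^u(\B)\times K^s(\B))\subset m(P)\subset L_{\varphi,f}\cap(-\infty,t).$$

It remains to check the hypothesis on multipliers in Proposition~\ref{P2}. As $HD(K^u(\B))>0$, there are distinct words $\beta,\beta'\in\B$, of length $n$ say. Let $p$ and $q$ be the periodic points obtained by repeating $\beta$ and $\beta\beta'$. They lie on distinct orbits, since $\varphi^n$ fixes $p$ but not $q$. The multiplier of $U_\beta$ has modulus $e^{-n\chi(p)}$. Since $\varphi$ is conservative, that of $V_{\beta\beta'}$ has modulus $e^{-2n\chi(q)}$. The ratio of their logarithms is irrational because $\varphi\in\tilde{\mathcal U}$.
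\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{cons} we have $D_u=D_s$. So $d_u=d_s=D_u$, and this function is continuous, by Theorem~\ref{T1} and its proof. In each rectangle $\Lambda_t$ lies in $K^u_t\times K^s_t$, so Lemma~\ref{basic}(a) and its stable version give $HD(\Lambda_t)\le2d_u(t)$. By \eqref{incl}, and because $f$ is Lipschitz,
$$L(t)\le M(t)\le\min\{1,HD(\Lambda_t)\}\le\min\{1,2d_u(t)\}.$$
This proves the theorem when $d_u(t)=0$.

Otherwise let $0<\alpha<d_u(t)$, and take $\B\subset\B'$ from Proposition~\ref{P1}. By \eqref{cons} and \eqref{bowen}, $HD(K^s(\B))=HD(K^u(\B))\ge\alpha$. Since $K^u(\B)\times K^s(\B)\subset\Lambda_t$, we get $HD(\Lambda_t)\ge2\alpha$. Proposition~\ref{P3} gives $L(t)\ge\min\{1,2\alpha\}$. Now let $\alpha$ tend to $d_u(t)$.
\end{proof}

\appendix
\section{The dimension formula}

We prove Proposition~\ref{P2}. The argument combines Kaufman's energy estimate \cite{Kau}, the summation of entropies over scales from \cite{HS}, and the use of incommensurable multipliers to adjust slopes, as in \cite{PS,Mo2}.

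Put $E=K\times K'$ and $d=HD(K)+HD(K')$. We need two standard consequences of bounded distortion \cite[Chapters 4 and 5]{F}.
\begin{enumerate}
\item[(i)] The functions $\log|U'|$, with $U$ ranging over the branches of either system, are equicontinuous. In particular $|U'|$ is comparable to the length of the image of $U$.
\item[(ii)] There is a probability measure $\nu$ on $E$ with $\nu(B(z,\rho))\asymp\rho^d$ for $z\in E$ and $0<\rho\le1$. It is the product of the normalized Hausdorff measures on $K$ and $K'$.
\end{enumerate}

Replacing $U_*$ and $V_*$ by their squares, we may assume $\lambda_1,\lambda_2>0$. Let $\xi_*$ be the fixed point of $U_*$. The maps $\lambda_1^{-n}(U_*^n-\xi_*)$ converge to a $C^1$ diffeomorphism that linearizes $U_*$, because the series $\sum_i\log(U_*'\circ U_*^i/\lambda_1)$ converges uniformly. The same holds for $V_*$. These changes of coordinates preserve (i), (ii) and the hypothesis on $F$. So we assume
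$$U_*(\xi)=\lambda_1\xi,\qquad V_*(\eta)=\lambda_2\eta.$$

Fix $0<\alpha<\min\{1,d\}$. The first step is a form of Marstrand's theorem in which the allowed perturbation does not depend on the scale.

\begin{lemma}\label{marstrand}
There is an integer $b\ge2$ such that for every $N\ge1$ there are $\theta_+\in[1,2]$ and $\theta_-\in[-2,-1]$ with the following property. If $G\in C^1(I\times J,\R)$ satisfies
\begin{equation}\label{flat}
\sup|\nabla G-(1,\theta)|\le1/b\quad\text{for }\theta=\theta_+\text{ or }\theta=\theta_-,
\end{equation}
then $G(E)$ contains at least $b^{\alpha N}$ points at mutual distance at least $b^{-N}$.
\end{lemma}

\begin{proof}
We find $\theta_+$; the other case is identical. Fix $\sigma$ with $\alpha<\sigma<\min\{1,d\}$. The constants $C$ below do not depend on $b$, $k$ or $N$.

Let $\mathcal Q_k$ be the set of half-open grid squares of side $b^{-k}$ with positive measure. For $Q\in\mathcal Q_k$, let $\nu_Q$ be the normalized restriction of $\nu$ to $Q$. Write $\pi_\theta(\xi,\eta)=\xi+\theta\eta$, and put
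$$p_k(\theta)=\sum_{Q\in\mathcal Q_k}\nu(Q)\,(\nu_Q\times\nu_Q)\{(z,z'):|\pi_\theta(z-z')|\le3b^{-k-1}\}.$$
For fixed $z\ne z'$, the set of $\theta\in[1,2]$ satisfying this inequality has length at most $C\min\{1,b^{-k-1}/|z-z'|\}\le C(b^{-k-1}/|z-z'|)^\sigma$. By (ii), we have $\#\mathcal Q_k\le Cb^{kd}$, and $\int_Q|z-z'|^{-\sigma}d\nu(z')\le Cb^{-k(d-\sigma)}$ for $z\in Q\cap E$. Hence
$$\int_1^2p_k(\theta)\,d\theta\le Cb^{-(k+1)\sigma}\,b^{kd}\,b^{-k(d-\sigma)}=Cb^{-\sigma}.$$
Choose $\theta=\theta_+$ with $\frac1N\sum_{k=0}^{N-1}p_k(\theta)\le Cb^{-\sigma}$.

Let $G$ satisfy \eqref{flat} for this $\theta$; note that $G$ is $3$-Lipschitz. Regard $Y_k=\lfloor b^kG\rfloor$ as a random variable on $(E,\nu)$. It is a function of $Y_{k+1}$, and it takes at most $6$ values on each square of $\mathcal Q_k$. So the Shannon entropies satisfy
$$H(Y_{k+1})-H(Y_k)=H(Y_{k+1}\mid Y_k)\ge H(Y_{k+1}\mid Y_k,\mathcal Q_k)\ge H(Y_{k+1}\mid\mathcal Q_k)-\log6.$$
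If $z,z'$ lie in the same square of $\mathcal Q_k$ and $Y_{k+1}(z)=Y_{k+1}(z')$, then \eqref{flat} gives $|\pi_\theta(z-z')|\le3b^{-k-1}$. The inequality $-\sum q_i\log q_i\ge-\log\sum q_i^2$ and Jensen's inequality now give $H(Y_{k+1}\mid\mathcal Q_k)\ge-\log p_k(\theta)$. Summing over $k<N$ and using Jensen's inequality again,
$$H(Y_N)\ge N\log\big(b^\sigma/(6C)\big).$$
Take $b$ with $b^{\sigma-\alpha}\ge12C$. Then $Y_N$ takes at least $2b^{\alpha N}$ values. At least half of them have the same parity, and these give the required points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Fix $b$ as in the lemma. Take $N$ large, with corresponding slopes $\theta_\pm$, and put $\rho=b^{-N}$. All constants below are independent of $N$.

A \emph{piece} is a pair $(U,V)$ of branches of the two systems. Write $F_{U,V}=F\circ(U\times V)$, and call the interval $F_{U,V}(I\times J)$ the \emph{image} of the piece. A piece is \emph{flat of size} $\kappa>0$ if one of the functions $\pm F_{U,V}/\kappa$ satisfies \eqref{flat}.

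\emph{Flattening a piece.} We claim that for each $A\ge1$ there is $c_A>0$ with the following property. If $(a_1,a_2)=\nabla F_{U,V}(0,0)$ satisfies $1/A\le|a_2/a_1|\le A$, then some piece $(UU_*^i,VV_*^j)$ is flat of size at least $c_A|a_1|$.

Indeed, by (i) the functions $\log|\partial_1F_{U,V}|$ and $\log|\partial_2F_{U,V}|$ are equicontinuous over all pieces. So there is $i_0$, independent of the piece, such that for $i,j\ge i_0$ the gradient of $F_{U,V}(\lambda_1^i\xi,\lambda_2^j\eta)$ is everywhere of the form
$$\big(\lambda_1^ia_1(1+\epsilon_1),\ \lambda_2^ja_2(1+\epsilon_2)\big),\qquad|\epsilon_1|,|\epsilon_2|\le1/(10b).$$
By irrationality, the ratios $\lambda_2^j/\lambda_1^i$ with $i,j\ge i_0$ are dense in $(0,\infty)$. Choose finitely many of them that are $1/(10bA)$-dense in $[1/A,2A]$. For one of these, $\lambda_2^ja_2/(\lambda_1^ia_1)$ is within $1/(10b)$ of $\theta_+$ or $\theta_-$. The corresponding piece is flat of size $\lambda_1^i|a_1|$. Since $i$ is bounded in terms of $A$ and $b$, the claim follows. In particular, flat pieces exist.

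\emph{Subdividing a flat piece.} Let $(U,V)$ be flat of size $\kappa$, and let $G=\pm F_{U,V}/\kappa$ satisfy \eqref{flat}. Lemma~\ref{marstrand} gives $n=\lceil\rho^{-\alpha}\rceil$ points $z_1,\dots,z_n\in E$ whose images under $G$ are $\rho$-separated. For each $l$, take the shortest branches $U_l,V_l$ such that $z_l\in U_l(K)\times V_l(K')$ and $|U_l(I)|,|V_l(J)|\le\rho/20$.

Since $G$ is $3$-Lipschitz, the images of the pieces $(UU_l,VV_l)$ are at mutual distance at least $\kappa\rho/2$. By (i), $|U_l'|\asymp|V_l'|\asymp\rho$. By \eqref{flat}, both partial derivatives of $G$ have modulus in $[\frac12,\frac52]$. So both partial derivatives of $F_{UU_l,VV_l}$ have modulus $\asymp\kappa\rho$, and the claim applies with a fixed $A$.

We conclude that there is a constant $c\in(0,1)$ such that every flat piece of size $\kappa$ contains $n$ flat pieces of size at least $c\rho\kappa$, whose images are at mutual distance at least $\kappa\rho/2$.

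\emph{Iteration.} Start from one flat piece and subdivide repeatedly. At stage $k$ we have $n^k$ intervals, at mutual distance at least $c'(c\rho)^k$, where $c'>0$ does not depend on $k$. Each interval meets the compact set $F(E)$, and their lengths tend to $0$. So they define a Cantor set in $F(E)$.

Give each interval of stage $k$ the mass $n^{-k}$. A set of diameter less than $c'(c\rho)^k$ then has mass at most $n^{-k}$. By the mass distribution principle,
$$HD(F(E))\ge\frac{\log n}{\log(1/(c\rho))}\ge\frac{\alpha N\log b}{N\log b+\log(1/c)}.$$
Let $N\to\infty$, and then let $\alpha\to\min\{1,d\}$.
\end{proof}

\end{document}
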